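\documentclass[12pt,a4paper,leqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheoremstyle{par}{\topsep}{\topsep}{\itshape}{}{\bfseries}{}{.5em}{}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{propo}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\theoremstyle{par}
\newtheorem{nr}[equation]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\circl}{\mathbb{S}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Absence of Collisions in Equivariant Minimizers for the
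$n$-body Problem: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ferrario and Terracini that local
minimizers of the $n$-body action among $G$-equivariant loops have no
collisions, provided each maximal isotropy subgroup of the time circle has the
rotating circle property or fixes all the indices. The proof covers every
exponent $\alpha>0$ and every dimension $d\geq2$, and uses neither blow-ups nor
central configurations. The displacement of a body is averaged over a whole
plane, with a heavy-tailed density for which the mean potential goes down at
every instant. We also state a nondegeneracy condition on the circles that the
original proof uses tacitly, and show that the theorem is false without it.

\vspace{12pt}\noindent
\emph{MSC Subj. Class}: Primary 70F10; Secondary 70F16, 37C80, 70G75.
\end{abstract}

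\section{Introduction}

Many periodic orbits of the $n$-body problem, among them the figure eight
\cite{CM} and the Hip-Hop \cite{CV}, have been obtained as minimizers of the
action among loops with a prescribed symmetry. For masses $m_i>0$ in $\R^d$,
$d\geq2$, and an exponent $\alpha>0$, the action is
\begin{equation}\label{eq:action}
\A(x)=\int_0^T\Bigl[\sum_i\frac{m_i}{2}|\dot x_i|^2+
\sum_{i<j}\frac{m_im_j}{|x_i-x_j|^\alpha}\Bigr]dt .
\end{equation}
If $\alpha<2$ it can be finite on a path with collisions, so a minimizer need
not be a solution. Marchal \cite{Mar} found that collisions can be ruled out by
averaging over a family of displacements of one body, and Chenciner \cite{Che}
completed the proof for $\alpha=1$ and fixed ends. Ferrario and Terracini
\cite{FT} extended the result to all $\alpha$ and to symmetric loops, under a
condition on the group which they named the \emph{rotating circle property}.
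Their proof finds an isolated collision, derives the Sundman--Sperling
asymptotics of the colliding cluster, blows it up to a homothetic motion, and
estimates an average along that motion by power series. The later extensions
\cite{Fer,BFT,CY} follow the same plan.

Less is needed when $d\geq3$ and $\alpha\leq d-2$, because the pair potential is
then superharmonic. In this range Assouline and Mazzucchelli
\cite[Lemma 2.5]{AM} exclude collisions from free-time minimizers by one average
over a sphere, with no blow-up, and Meng \cite[Theorem 1.1]{Meng} lowers the
action near any colliding path of finite action. A rotating circle, however,
confines the displacement to a plane, and in a plane $|\xi|^{-\alpha}$ is
strictly subharmonic away from the origin. Our purpose is to prove the theorem
of \cite{FT} nevertheless by a direct argument of the kind used in \cite{AM},
for all $\alpha$ and $d$.

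Let a finite group $G$ act on the time circle $\T$ by a homomorphism $\tau$, on
$\R^d$, and on the indices of the bodies. Let $\A^G$ be the restriction of $\A$
to the equivariant loops. The result is theorem \ref{mt:2}, which is Theorem
10.10 of \cite{FT}: \emph{if each maximal $\T$-isotropy subgroup has the
rotating circle property or acts trivially on the indices, then every local
minimizer of $\A^G$ is a collision-free periodic solution}. As in the proof
given in \cite{FT}, the action of $G$ is assumed to be neither reducible nor
bound to collisions. We must also ask that the circles be \emph{nondegenerate}:
an element of $\ker\tau$ that fixes the circle of a body pointwise must fix the
index of that body. This is used but not stated in \cite{FT}. It is automatic if
$d=2$ or $\ker\tau=1$, and example \ref{ex:periodic} shows that the theorem
fails without it.

The first step is the averaging estimate \ref{theo:aa}: \emph{spreading a body
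over a plane with density proportional to $(\eps^2+|w|^2)^{\alpha/2-2}$ makes
its potential at most $(|\xi|^2+\eps^2)^{-\alpha/2}$ at every point $\xi$}. The
kinetic energy of the displacements, and the error made by discarding the large
ones, cost $O(\eps^{2-\alpha})$. On the other hand, two colliding bodies on an
$H^1$ path stay within distance $\eps$ for a time much longer than $\eps^2$, so
the gain is much larger than $\eps^{2-\alpha}$. This is proposition
\ref{propo:plane}, which does not use the equations of motion. It already gives
the theorem for fixed ends (\ref{mt:1}).

The second step concerns the finitely many times fixed by a time reversal, at
which the bodies may be free to move only along a line. There we stop the motion
of the cluster along the line and push its bodies apart, in their own order. The
Lagrange--Jacobi identity shows that this lowers the action (proposition
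\ref{propo:line}). No result of \cite{FT} is used in the proofs.

The sections are the following.
\begin{enumerate}
\setlength{\itemsep}{0pt}\setlength{\parskip}{0pt}
\item Introduction.
\item Preliminaries.
\item Symmetry constraints.
\item The averaging estimate.
\item The planar variation.
\item Boundary collisions.
\item The rotating circle property and the main theorems.
\item Examples.
\end{enumerate}

\section{Preliminaries}

Let $V=\R^d$ with $d\geq2$, let $\n=\{1,\dots,n\}$ with $n\geq2$, and let $\X$
be the space of configurations $x\in V^n$ with $\sum_im_ix_i=0$. We give $\X$
the scalar product $\langle x,y\rangle=\sum_im_i\,x_i\cdot y_i$, with norm $|x|$
and gradient $\nabla$. Write
\[
x_{ij}=x_i-x_j,\qquad U(x)=\sum_{i<j}m_im_j|x_{ij}|^{-\alpha},\qquad
\A_I(x)=\int_I\Bigl[\tfrac12|\dot x|^2+U(x)\Bigr]dt .
\]
Newton's equations read $\ddot x=\nabla U(x)$. A \emph{colliding cluster} of a
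configuration is the set of all the bodies that occupy a given point, if there
are at least two of them. The letters $c$ and $C$ denote positive constants that
may change from line to line.

If $x$ is an $H^1$ path and $x_{ij}(t_0)=0$, the Cauchy--Schwarz inequality
gives
\begin{equation}\label{eq:holder}
|x_{ij}(t)|\leq|t-t_0|^{1/2}\Bigl|\int_{t_0}^t|\dot x_{ij}|^2\Bigr|^{1/2}
=o\bigl(|t-t_0|^{1/2}\bigr)\qquad(t\to t_0).
\end{equation}
Hence for $\alpha\geq2$ a path of finite action has no collisions. In sections
\ref{sec:aa}--\ref{sec:bd} we therefore assume $0<\alpha<2$. We put
$a=\alpha/2$ throughout. The gain in potential will always come from the
following observation, in which $\eps,\kappa>0$:
\begin{equation}\label{eq:gain}
0<|\xi|\leq\eps,\quad\ell\geq\kappa\eps\quad\Longrightarrow\quad
|\xi|^{-\alpha}-(|\xi|^2+\ell^2)^{-a}\geq
\bigl(1-(1+\kappa^2)^{-a}\bigr)\eps^{-\alpha}.
\end{equation}

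\section{Symmetry constraints}

We use the setting of \cite{FT}. Let $\T=\R/T\Z$, regarded as a circle in
$\R^2$, and $\Lambda=H^1(\T,\X)$. A finite group $G$ acts on $\T$, $V$ and $\n$
by homomorphisms $\tau\colon G\to O(2)$, $\rho\colon G\to O(d)$ and
$\sigma\colon G\to\Sigma_n$, with $m_{gi}=m_i$. It then acts on $\X$ by
$(gx)_{gi}=gx_i$ and on $\Lambda$ by $(gx)(gt)=g(x(t))$, and it preserves $\A$.
Superscripts denote fixed subspaces and subscripts denote isotropy subgroups.
Thus $\Lambda^G$ is the space of equivariant loops, and $x(t)\in\X^{G_t}$ for
$x\in\Lambda^G$. A \emph{local minimizer} of $\A^G=\A|\Lambda^G$ is a loop of
finite action that minimizes $\A$ in one of its $H^1$-neighborhoods in
$\Lambda^G$.

Put $K=\ker\tau$. The groups $G_t$ are the \emph{$\T$-isotropy subgroups}. We
have $G_t=K$ except at finitely many \emph{boundary times}, at which $G_t$ is a
maximal $\T$-isotropy subgroup and contains $K$ with index two. The other times
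are called \emph{interior}. The action of $G$ is \emph{reducible} if one proper
subspace of $V$ contains all the bodies of all the loops in $\Lambda^G$. It is
\emph{bound to collisions} if every loop in $\Lambda^G$ has a collision.

\begin{nr}\label{nr:newton}
A local minimizer $x$ of $\A^G$ solves Newton's equations on the open set of its
collision-free times.
\end{nr}
\begin{proof}
This is symmetric criticality \cite{Pal}. The set is $G$-invariant. If
$v\in\Lambda$ is supported in it, then $d\A(x)[v]=d\A(x)[gv]$ for all $g\in G$.
So $d\A(x)[v]$ is the derivative in the direction
$|G|^{-1}\sum_ggv\in\Lambda^G$, which is zero.
\end{proof}

\begin{defi}
Let $H\subset G$ be a subgroup, $I$ a compact interval and $t_0\in I$. A path
$x\in H^1(I,\X)$ of finite action is \emph{$H$-minimal at $t_0$} if
$\A_I(x+v)\geq\A_I(x)$ for all $v\in H^1(I,\X^H)$ of sufficiently small norm
that vanish at the ends of $I$ other than $t_0$.
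\end{defi}

\begin{nr}\label{nr:local}
Let $x$ be a local minimizer of $\A^G$. Let $I$ be a short interval that has
$t_0$ as its midpoint if $t_0$ is interior, and as its left end if $t_0$ is a
boundary time. Then $x|I$ is $G_{t_0}$-minimal at $t_0$.
\end{nr}
\begin{proof}
The $|G/K|$ intervals $gI$ are disjoint, except that in the second case they
meet in pairs at the points $gt_0$. So the rule $v(gt)=gv(t)$ extends $v$ to a
loop in $\Lambda^G$ that vanishes outside these intervals. Adding it to $x$
changes $\A$ by $|G/K|\,(\A_I(x+v)-\A_I(x))$.
\end{proof}

\section{The averaging estimate}\label{sec:aa}

Let $P\subset V$ be a plane through the origin, identified isometrically with
$\C$. Consider on $P$ the probability measure
\[
d\mu(w)=\frac{1-a}{\pi}\,(1+|w|^2)^{a-2}\,dw ,
\]
where $dw$ is the area element. Its density is at most $|w|^{\alpha-4}$, so
\begin{equation}\label{eq:tail}
\mu\{|w|>R\}\leq CR^{\alpha-2},\qquad
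\int_{|w|\leq R}|w|^2\,d\mu\leq CR^{\alpha}.
\end{equation}

\begin{theo}\label{theo:aa}
For every $\xi\in V$ and every $z\in\C$, not both zero,
\[
\int_P|\xi+zw|^{-\alpha}\,d\mu(w)\leq\bigl(|\xi|^2+|z|^2\bigr)^{-a}.
\]
\end{theo}

\begin{remark}
For $\xi\in P$ equality holds and is classical. It is the identity satisfied by
the optimizers of the Hardy--Littlewood--Sobolev inequality, and the use of
stereographic projection comes from that subject \cite{Lieb}. For $\alpha=1$ the
measure $\mu$ is the Kuzmin disc of galactic dynamics \cite{BT}. Marchal's
planar argument uses a radial density on a bounded disc, and \cite{FT} uses a
circle. By strict subharmonicity such averages raise the potential at distant
points of $P$. They lower only its time integral along a homothetic motion,
which is why a blow-up is needed there.
\end{remark}

\begin{proof}[Proof of theorem \ref{theo:aa}]
The inverse stereographic projection
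\[
w\mapsto p=\frac{(2w,\,1-|w|^2)}{1+|w|^2}\in S^2\subset\C\times\R
\]
carries $d\nu=\pi^{-1}(1+|w|^2)^{-2}dw$ to the normalized area of $S^2$. The
integral to be estimated is $(1-a)\int Q^{-a}d\nu$, where
\[
Q=\frac{|\xi|^2+2\,\xi\cdot zw+|z|^2|w|^2}{1+|w|^2}.
\]
Now $1/(1+|w|^2)=(1+p_3)/2$ and $|w|^2/(1+|w|^2)=(1-p_3)/2$, while
$w/(1+|w|^2)$ is linear in $p$. Hence $Q=M+p\cdot b$, with
$M=(|\xi|^2+|z|^2)/2$ and some $b\in\R^3$. Since $Q\geq0$, we have $|b|\leq M$.
By Archimedes' theorem $p\cdot b$ is uniformly distributed on $[-|b|,|b|]$. The
function $s^{-a}$ is convex, so its mean over $[M-|b|,M+|b|]$ increases with
$|b|$. It is therefore at most the mean over $[0,2M]$, which is
$(2M)^{-a}/(1-a)$.
\end{proof}

\section{The planar variation}

We now apply the estimate to an arbitrary path of finite action. Let $I$ be a
compact interval, $\varphi\in H^1(I,\R)$, and let $z_1,\dots,z_n\in\C$ satisfy
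$\sum_km_kz_k=0$. For $w\in P$ define the \emph{planar variation}
\[
v^w(t)=\varphi(t)\,(z_1w,\dots,z_nw)\in\X .
\]

\begin{propo}\label{propo:plane}
Let $x\in H^1(I,\X)$ have finite action. Suppose that $x_i(t_0)=x_j(t_0)$,
$\varphi(t_0)\neq0$ and $z_i\neq z_j$ for some $t_0\in I$ and $i,j\in\n$. Then
there are arbitrarily small $w\in P$ with $\A_I(x+v^w)<\A_I(x)$.
\end{propo}

\begin{proof}
Suppose instead that $\A_I(x+v^w)\geq\A_I(x)$ for $|w|\leq r_0$, where $r_0>0$.
For small $\eps>0$ we integrate $\A_I(x+v^{\eps w})$ against $\mu$ over the disc
$B=\{|w|\leq r_0/\eps\}$.

In the kinetic part the term linear in $w$ integrates to zero. By
\eqref{eq:tail},
\[
\int_B\int_I\tfrac12|\dot x+\dot v^{\eps w}|^2\,dt\,d\mu\leq
\int_I\tfrac12|\dot x|^2dt+C\eps^{2-\alpha}.
\]
The potential is positive, so we may enlarge $B$ to $P$. Then Tonelli's theorem
and \ref{theo:aa}, applied to each pair at each time, give
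\begin{align*}
\int_B\int_IU(x+v^{\eps w})\,dt\,d\mu
&\leq\sum_{k<l}m_km_l\int_I
\bigl(|x_{kl}|^2+\eps^2\varphi^2|z_k-z_l|^2\bigr)^{-a}dt\\
&\leq\int_IU(x)\,dt-m_im_jD(\eps),
\end{align*}
where
\[
D(\eps)=\int_I\Bigl[\,|x_{ij}|^{-\alpha}-
\bigl(|x_{ij}|^2+\eps^2\varphi^2|z_i-z_j|^2\bigr)^{-a}\Bigr]dt .
\]
Thus $\mu(B)\A_I(x)\leq\A_I(x)+C\eps^{2-\alpha}-m_im_jD(\eps)$. Since
$1-\mu(B)\leq C\eps^{2-\alpha}$ by \eqref{eq:tail}, we obtain
\begin{equation}\label{eq:D}
D(\eps)\leq C\eps^{2-\alpha}.
\end{equation}

Now fix any $L>0$ and put $\kappa=\frac12|\varphi(t_0)||z_i-z_j|$. For small
$\eps$, at all $t\in I$ with $|t-t_0|\leq L\eps^2$ we have
$|\varphi||z_i-z_j|\geq\kappa$ and, by \eqref{eq:holder}, $|x_{ij}|\leq\eps$.
The integrand of $D$ is nonnegative, so \eqref{eq:gain} gives
$D(\eps)\geq cL\eps^{2-\alpha}$, with $c$ independent of $L$. For large $L$ this
contradicts \eqref{eq:D}.
\end{proof}

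\begin{remark}
The same proof applies to one body moving in the field of primaries with
prescribed $H^1$ trajectories. It thus also gives Marchal's lemma for the
restricted problem, proved by Chen and Yu \cite[Theorem 2.1]{CY}.
\end{remark}

\section{Boundary collisions}\label{sec:bd}

At a boundary time there may be no plane over which to average, but the interior
collisions will already have been excluded. So in this section
$x\in H^1([0,\eta],\X)$ is a collision-free solution of Newton's equations on
$(0,\eta]$, with a collision at $t=0$. For $t>0$ write
\[
q=x-x(0)=rs,\qquad r=|q|>0,\qquad W=r^2|\dot s|^2,
\]
so that $|\dot x|^2=\dot r^2+W$. Put
\[
\beta=\frac1{1+a},\qquad \gamma=(1-a)\beta=2\beta-1=1-\alpha\beta\in(0,1).
\]
The following estimate is the first and easiest part of Sundman's analysis of
collisions (see \cite{Win}). Since $r$ measures the distance from $x(0)$, it
needs only the total energy, even if the collision is partial.

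\begin{nr}\label{nr:sundman}
Near $t=0$ the function $r$ is increasing and $r\leq Ct^\beta$. Moreover
$\int_0^\theta W\,dt=o(\theta^\gamma)$ as $\theta\to0$.
\end{nr}
\begin{proof}
If $k$ and $l$ collide at time $0$, then $q_{kl}=x_{kl}$. The other pairs
contribute bounded terms to $U$ and $\nabla U$. By homogeneity,
$\langle q,\nabla U(x)\rangle=-\alpha U+O(1)$. As $\frac12|\dot x|^2-U$ is
constant,
\begin{equation}\label{eq:LJ}
(r\dot r)'=|\dot x|^2+\langle q,\nabla U(x)\rangle\geq(1-a)(\dot r^2+W)-C .
\end{equation}
The right side tends to $+\infty$ as $t\to0$, because $U$ does. After shrinking
$\eta$ we have $(r^2)''\geq2$. Since $r^2\geq0$ vanishes at $0$, it follows that
$(r^2)'\geq2t$. So $\dot r>0$ and $r\geq t$, and \eqref{eq:LJ} gives
\[
(r^a\dot r)'=r^{a-1}\bigl[(r\dot r)'-(1-a)\dot r^2\bigr]\geq
(1-a)r^{a-1}W-Ct^{a-1}.
\]
Integrating from $t$ to $\eta$, we find
\[
r(t)^a\dot r(t)+(1-a)\int_t^\eta r^{a-1}W\leq C .
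\]
Both terms are nonnegative. The bound on the first yields $r^{1+a}\leq Ct$. The
bound on the second shows that $r^{a-1}W$ is integrable, whence
$\int_0^\theta W\leq r(\theta)^{1-a}\int_0^\theta r^{a-1}W=o(\theta^\gamma)$.
\end{proof}

\begin{propo}\label{propo:line}
Let $\kk$ be a colliding cluster of $x(0)$ and $e\in V$ a unit vector. For small
$\theta>0$ there is $v\in H^1([0,\eta],\X)$, vanishing on $[\theta,\eta]$, such
that $v_k(t)\in\R e$ for $k\in\kk$, $v_k=0$ for $k\notin\kk$, and
\[
\A_{[0,\eta]}(x+v)-\A_{[0,\eta]}(x)\leq-c\,\theta^\gamma .
\]
Here $c>0$ does not depend on $\theta$, and $v\to0$ in $H^1$ as $\theta\to0$.
\end{propo}

\begin{proof}
For $k\in\kk$ let $y_k=(x_k-\bar x)\cdot e$, where $\bar x$ is the center of
mass of the cluster. Rank the bodies of $\kk$ by increasing $y_k(\theta)$,
breaking ties arbitrarily. Let $b_k$ be the rank of $k$, shifted by a constant
so that $\sum_{k\in\kk}m_kb_k=0$. Then $|b_k|\leq n$, and for $k\neq l$ we have
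$|b_{kl}|\geq1$ and $b_{kl}\,y_{kl}(\theta)\geq0$.

Fix $C_0$ such that $|u_{kl}|\leq C_0|u|$ for all $u\in\X$ and all $k,l$. Let
$\eps=(\lambda\theta)^\beta$, where $\lambda\in(0,\frac12]$ will be chosen
below. On $[0,\theta]$ put
\[
f(t)=\eps\Bigl(1-\frac t\theta\Bigr)+C_0\int_t^\theta\sqrt W,\qquad
\tilde y_k(t)=y_k(\theta)+b_kf(t),\qquad v_k=(\tilde y_k-y_k)\,e .
\]
This variation is centered and vanishes at $\theta$. In the kinetic energy it
changes only the term $\frac12\sum_{k\in\kk}m_k\dot y_k^2$, which becomes
$\frac12\dot f^2\sum_{k\in\kk}m_kb_k^2$. By \ref{nr:sundman}, the kinetic
integral increases by at most
\[
C\int_0^\theta\dot f^2\leq C\Bigl(\frac{\eps^2}{\theta}+\int_0^\theta W\Bigr)
=C\lambda(\lambda\theta)^\gamma+o(\theta^\gamma).
\]
This bound and $\int_0^\theta|\dot x|^2\to0$ also show that $v\to0$ in $H^1$.

Let $k\neq l$ belong to $\kk$. Then $y_{kl}=r\,s_{kl}\cdot e$, and since $r$ is
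increasing,
\[
|y_{kl}(t)|\leq r(t)\Bigl(|s_{kl}(\theta)\cdot e|+C_0\int_t^\theta|\dot s|\Bigr)
\leq|y_{kl}(\theta)|+C_0\int_t^\theta\sqrt W .
\]
By the choice of the $b_k$ it follows that
\[
|\tilde y_{kl}(t)|=|y_{kl}(\theta)|+|b_{kl}|f(t)\geq|y_{kl}(t)|+\eps(1-t/\theta).
\]
Hence $|x_{kl}+v_{kl}|^2\geq|x_{kl}|^2+\eps^2(1-t/\theta)^2$, and no distance
within the cluster decreases. On $[0,\lambda\theta]$ we have
$|x_{kl}|\leq C\eps$ by \ref{nr:sundman}, and $1-t/\theta\geq\frac12$. By
\eqref{eq:gain}, the integral of the potential of the cluster drops by at least
$c\,\lambda\theta\,\eps^{-\alpha}=c(\lambda\theta)^\gamma$.

The pairs with exactly one body in $\kk$ stay apart on $[0,\theta]$ and
contribute $O(\theta)=o(\theta^\gamma)$. The remaining pairs are unchanged.
Altogether the action changes by at most
\[
(C\lambda-c)(\lambda\theta)^\gamma+o(\theta^\gamma),
\]
where $c$ and $C$ depend on neither $\lambda$ nor $\theta$. It suffices to fix
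$\lambda<c/C$.
\end{proof}

\section{The rotating circle property and the main theorems}

It remains to choose the two variations equivariantly. The statements of this
section hold for all $\alpha>0$, and by \eqref{eq:holder} and \ref{nr:newton} we
need to prove them only for $\alpha<2$. The first definition is that of
\cite[9.3, 9.4 and 10.1]{FT}.

\begin{defi}
Let $H$ be a $\T$-isotropy subgroup. A circle $\circl\subset V$ centered at the
origin is \emph{rotating for $i$ under $H$} if each element of $H$ maps it to
itself by a rotation, possibly the identity, and $H_i$ fixes it pointwise. The
group $H$ has the \emph{rotating circle property} if at least $n-1$ indices have
such a circle.
\end{defi}

\begin{defi}
A circle rotating for $i$ is \emph{nondegenerate} if every element of
$K=\ker\tau$ that fixes it pointwise also fixes $i$.
\end{defi}

\begin{remark}\label{rem:nondeg}
In \cite[9.5]{FT} the displaced bodies $hi$ are described as forming a regular
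polygon, and the proof of \cite[9.8]{FT} averages their differences over
circles. If $h$ moves $i$ but is the identity on $\circl$, the bodies $i$ and
$hi$ are not separated and their circle has radius zero. The argument of
\cite{FT} thus presupposes that no such $h\in H$ exists. We ask this only of the
elements of $K$, which is automatic if $K=1$. For an action that is not bound to
collisions it is also automatic if $d=2$, and if $d=3$ it can fail only when $K$
contains a mirror reflection that moves some index.
\end{remark}

\begin{nr}\label{nr:key}
Let $\circl$ be rotating for $i$ under $H$, and let $x$ be $H$-minimal at $t_0$.
If $x_j(t_0)=x_i(t_0)$, then $j=hi$ for some $h\in H$ that fixes $\circl$
pointwise.
\end{nr}
\begin{proof}
Let $P\cong\C$ be the plane of $\circl$. The group $H$ acts on $P$ by a
character $\chi$, which is trivial on $H_i$. Put $z_{hi}=\chi(h)$ for $h\in H$,
and $z_k=0$ for $k\notin Hi$. Then $(z_1w,\dots,z_nw)$ is fixed by $H$ for every
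$w\in P$, and so is its center of mass. Subtracting from all the $z_k$ their
weighted mean, we get planar variations with values in $\X^H$. Take $\varphi$
equal to $1$ at $t_0$ and to $0$ at the ends of $I$ other than $t_0$. By
\ref{propo:plane} we must have $z_j=z_i$, which is the assertion.
\end{proof}

\begin{theo}\label{mt:1}
Let $K$ be a finite group that acts trivially on time and has the rotating
circle property with nondegenerate circles. Then a local minimizer of the action
among the $H^1$ paths in $\X^K$ with fixed ends has no collision between the
ends.
\end{theo}
\begin{proof}
The path is $K$-minimal at each interior time. If two distinct bodies $i$ and
$j$ collide there, one of them, say $i$, has a nondegenerate circle. By
\ref{nr:key}, $j=hi$ with $h\in K$ fixing this circle pointwise. Then $j=i$, a
contradiction.
\end{proof}

For $K=1$ this is Marchal's lemma for all $\alpha>0$ and $d\geq2$. Combining the
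theorem with \ref{nr:local} gives the next statement.

\begin{coro}\label{coro:interior}
If $\ker\tau$ has the rotating circle property with nondegenerate circles, then
local minimizers of $\A^G$ have no collisions at interior times. If moreover $G$
preserves the orientation of $\T$, they have no collisions at all.
\end{coro}

\begin{theo}\label{mt:2}
Let the action of the finite group $G$ on $\Lambda$ be neither reducible nor
bound to collisions. Suppose that each maximal $\T$-isotropy subgroup has the
rotating circle property with nondegenerate circles, or acts trivially on $\n$.
Then every local minimizer of $\A^G$ is a collision-free periodic solution of
Newton's equations.
\end{theo}

\begin{proof}
Let $x$ be a local minimizer. The group $K$ lies in a maximal $\T$-isotropy
subgroup. If that subgroup has the rotating circle property, its circles serve
for $K$. Otherwise $K$ fixes all the indices, so the bodies of every equivariant
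loop lie in $V^K$. Then $V^K=V$, as the action is not reducible, and any circle
serves. By \ref{coro:interior}, $x$ has no collisions at interior times.

Suppose that $x$ has a colliding cluster $\kk$ at a boundary time, which we take
to be $0$. Let $H=G_0$. By \ref{nr:newton} and \ref{nr:local}, on a short
interval $[0,\eta]$ the path $x$ is as in section \ref{sec:bd} and is
$H$-minimal at $0$.

Assume first that $H$ acts trivially on $\n$. At time $0$ all the bodies of an
equivariant loop lie in $V^H$. The action is not bound to collisions, so $V^H$
contains a unit vector $e$. The variation of \ref{propo:line} then takes values
in $\X^H$, and this contradicts minimality.

Assume now that $H$ has the rotating circle property. Choose $i\in\kk$ with a
nondegenerate circle, and let $F\subset H$ be the subgroup that fixes this
circle pointwise. By \ref{nr:key}, $\kk\subset Fi$. If $F=H_i$, as \cite{FT}
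presupposes, this is already a contradiction. Otherwise, since
$F\cap K\subset H_i\subset F$ and $[H:K]=2$, we have $H_i=F\cap K$ and
$F=H_i\cup hH_i$ for some $h\notin K$. Therefore $\kk=\{i,hi\}$, and $F$ is the
stabilizer of $\kk$ in $H$.

The element $h$ acts on $V^{H_i}$ as an involution. It is not the identity
there, or else $i$ and $hi$ would collide at time $0$ on every equivariant loop.
Take a unit vector $e\in V^{H_i}$ with $he=-e$. The variation $v$ of
\ref{propo:line} has $v_{hi}=-v_i\in\R e$, so its values are fixed by $F$. Hence
$\tilde v=\sum_{g\in H/F}gv$ takes values in $\X^H$. Its summands move distinct
colliding clusters of $x(0)$. As $H=KF$, the representatives $g$ can be taken in
$K$, so each summand by itself changes the action by the same amount as $v$. The
interactions between distinct clusters are bounded on $[0,\theta]$. Thus
$\tilde v$ changes the action by at most $-c\,\theta^\gamma+O(\theta)$, which is
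negative for small $\theta$. This again contradicts minimality.

So $x$ is collision-free, and it is a solution by \ref{nr:newton}.
\end{proof}

\begin{remark}
The theorem also holds in a uniformly rotating frame. The kinetic energy is then
$\frac12|\dot x+\Omega x|^2$ with $\Omega$ antisymmetric, and $G$ is required to
preserve the Lagrangian. The proof of \ref{propo:plane} uses only that the
kinetic integral is a nonnegative continuous quadratic form. In
\ref{nr:sundman} the Jacobi integral replaces the energy. The Coriolis term is
$-2\langle q,\Omega\dot x\rangle=O(\sqrt W)$, so \eqref{eq:LJ} holds with $W/2$
in place of $W$, which is enough. In \ref{propo:line} the new terms are bounded
by
$C\int_0^\theta(1+|\dot x|+|\dot v|)\,dt=O(\theta^\beta)=o(\theta^\gamma)$.
\end{remark}

\section{Examples}

In all the examples of \cite[section 11]{FT}, either $\ker\tau$ is trivial or it
acts faithfully by rotations on the circles used there. Those circles are
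therefore nondegenerate, and the results above apply to the choreographies, the
eights and the Hip-Hops treated in that paper. We end with two examples showing
that nondegeneracy cannot be omitted from \ref{mt:1} or from \ref{mt:2}.

\begin{example}
Take three equal masses in $\R^3$ and $\alpha<2$. Let $K$ be generated by the
reflection in a plane $P$, acting on the indices as $(1,2)$. A circle in $P$ is
rotating for all three indices, and is degenerate for $1$ and $2$. Choose ends
in $\X^K$ with the first body on opposite sides of $P$. A minimizer with these
ends exists by the direct method, and bodies $1$ and $2$ collide when they cross
$P$.
\end{example}

\begin{example}\label{ex:periodic}
Let $N\geq3$, and let $K$ be the group of signed permutations of the basis
$e_1,\dots,e_N$ of $\R^N$. Let $E\subset\R^N$ be the hyperplane of vectors with
zero sum, and $u_k$ the orthogonal projection of $e_k$ on $E$. We let $K$ act on
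$V=E\oplus\R^N\oplus P$: on $E$ by the underlying permutations, on $\R^N$ in the
natural way, and trivially on the plane $P$. Take $2N+1$ bodies of mass $1/N$.
Of these, $2N$ are permuted like the vectors $\pm e_k$ and the last is fixed by
$K$. Let $T=2$ and $G=K\times\Z_2$. The generator of $\Z_2$ shifts time by $1$,
acts as $-1$ on $P$, and acts trivially on $E\oplus\R^N$ and on the indices.

In an equivariant loop the bodies are at $(\xi u_k,\pm\zeta e_k,p)$ and
$(0,0,p+w)$, where $p$ is determined by the center of mass. Here
$z=(\xi,\zeta)\in\R^2$ has period $1$, and $w(t+1)=-w(t)$. The action of $G$ is
neither reducible nor bound to collisions. The only $\T$-isotropy subgroup is
$K$, and a circle in $P$ is rotating for every index. With
$\omega=1-1/N$, the Lagrangian is
\[
\omega\dot\xi^2+\dot\zeta^2+\frac{2^{1-a}\omega}{|z|^\alpha}
+\frac{|\dot w|^2}{2N+1}+\frac1{N|2\zeta|^\alpha}
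+\frac2{N(|w|^2+\omega\xi^2+\zeta^2)^a}.
\]
Take $\alpha=1.98$. Following Gordon \cite{Gor}, consider the set $\Gamma$ of
equivariant loops for which $z|[0,1]$ either passes through the origin or winds
once around it. This set is weakly closed and $\A$ is coercive on it, so $\A$
attains its infimum on $\Gamma$.

If $z$ passes through the origin and $R=\max|z|$, then
\[
\A\geq\int_0^1\bigl(|\dot z|^2+|z|^{-\alpha}\bigr)dt\geq
\max\Bigl(R^{-\alpha},\frac{2R^{1-a}}{1-a}\Bigr)>100 .
\]
The second bound comes from $|\dot z|^2+|z|^{-\alpha}\geq2|\dot z||z|^{-a}$, and
the last follows by distinguishing $R\leq0.01$ from $R>0.01$. Now take $w=0$,
$\xi=\cos2\pi t$ and $\zeta=\sin2\pi t+\eps\operatorname{sgn}(\sin2\pi t)
|\sin2\pi t|^\beta$, with $\beta=2/(2+\alpha)$. This loop lies in $\Gamma$ and
has finite action, because $2\beta>1$ and $\alpha\beta<1$. If we let first
$N\to\infty$ and then $\eps\to0$, its action tends to $8\pi^2+2^{2-a}<100$.

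Hence for large $N$ the minimizer in $\Gamma$ has $z\neq0$ at all times, with
winding number one. This condition is open in $\Lambda^G$, so the loop is a
local minimizer of $\A^G$. But $\zeta$ vanishes at some time, and the bodies
$e_k$ and $-e_k$ then collide.
\end{example}

\end{document}
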